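\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=2.0cm,top=2.45cm,bottom=2.45cm,right=2.0cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dint}{\textup{d}}
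\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{\bfseries Random polytopes in tame convex bodies:\\ The complete list of growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the expected face numbers and of the expected missed volume of the convex hull of $n$ uniform random points in an arbitrary semialgebraic convex body $K\subset\RR^d$ and, more generally, in any convex body that is definable in an o-minimal structure. No assumption is made on smoothness, curvature or singularities. The expected number of faces of each dimension is of order $n^{\frac{k-1}{k+1}}(\ln n)^{m-1}$, where $k$ and $m$ are integers with $km\leq d$ that can be read off from the normal cones of $K$. In particular, only finitely many rates occur in each dimension, and every such body has the same rate as a product of Euclidean balls. We evaluate the rate for density matrices, correlation matrices, the operator norm ball, non-negative trigonometric polynomials and the convex hull of the moment curve.
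\end{abstract}

\section{Introduction and results}

\subsection{Motivation and background}

Let $K\subset\RR^d$, $d\geq 2$, be a convex body of volume one, and let $K_n$ be the convex hull of $n$ independent uniform random points in $K$. How fast the number $f_j(K_n)$ of $j$-dimensional faces grows with $n$ is one of the oldest questions in stochastic geometry. The answer depends strongly on the container. Writing $\asymp$ for equality up to positive constant factors, the two classical cases are the following.
\begin{itemize}
\item[(i)] If $\partial K$ is of class $C^2$ with positive Gauss curvature, then $\EE f_j(K_n)\asymp n^{\frac{d-1}{d+1}}$.
\item[(ii)] If $K$ is a polytope, then $\EE f_j(K_n)\asymp(\ln n)^{d-1}$.
\end{itemize}
In both cases precise asymptotic formulas are available, see \cite{BaranyBuchta,Reitzner}.

For a general container the problem is governed by the floating body $K_{[\delta]}$, the intersection of all closed half-spaces that cut off a volume of at most $\delta$ from $K$. B\'ar\'any and Larman \cite{BaranyLarman} and B\'ar\'any \cite{Barany} proved that, for all $j\in\{0,\ldots,d-1\}$ and large $n$,
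\begin{equation}\label{eq:BL}
\EE\vol(K\setminus K_n)\asymp\vol(K\setminus K_{[1/n]})
\qquad\text{and}\qquad
\EE f_j(K_n)\asymp n\vol(K\setminus K_{[1/n]}),
\end{equation}
with constants depending only on $d$. They also showed that every convex body lies between (i) and (ii), and that a typical body in the sense of Baire category oscillates between the two. Even without oscillation there is a continuum of possibilities. Sch\"utt and Werner \cite{SchuttWerner92} realized a wide range of intermediate rates by planar bodies with infinitely many vertices, and Th\"ale and Winter \cite{ThaleWinter} recently expressed the rates of these bodies through fractal strings.

Besau, Gusakova and Th\"ale \cite{BGT} asked whether there are \emph{natural} classes of containers whose behaviour is regular and lies between (i) and (ii). They found one such class. For a product $K=B^{d_1}\times\cdots\times B^{d_q}$ of Euclidean balls they proved that
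\begin{equation}\label{eq:BGT}
\EE f_j(K_n)\asymp n^{\frac{d_{\max}-1}{d_{\max}+1}}(\ln n)^{\#d_{\max}-1},
\end{equation}
where $d_{\max}$ is the largest of the dimensions $d_i$ and $\#d_{\max}$ is the number of factors of that dimension. Their proof uses the rotational symmetries of the product.

Most containers that arise in practice are neither smooth, nor polytopes, nor products. They are, however, given by formulas, and usually by polynomial inequalities. Examples are sets of positive semidefinite matrices, unit balls of matrix norms and convex hulls of algebraic curves. The boundary of such a body consists of curved and ruled hypersurfaces, which meet along strata with cusps and other singularities. If one of these hypersurfaces has positive Gauss curvature somewhere, the rate is that of (i) by \cite{SchuttWerner90,Schutt94}. Otherwise these results only say that the growth is slower. As far as we know, the rate was not known for any general class of the remaining bodies.

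One might expect every type of singularity to bring its own exponent. This is what happens for volumes of sublevel sets of analytic functions, where general integration theorems such as \cite{CLR} give expansions in rational powers and logarithms. The purpose of this article is to show that convexity rules this out. For bodies given by formulas, the rates in \eqref{eq:BGT} are the only ones, and there is a simple rule that says which of them applies.

\subsection{Principal results}

We call a convex body \emph{tame} if it is definable in an o-minimal structure on the real field, see Section \ref{sec:tame}. All semialgebraic and all subanalytic convex bodies are tame. So are all convex bodies described by finitely many inequalities built from polynomials, real powers, exponentials and logarithms. A reader who is only interested in the first case may replace `tame' and `definable' by `semialgebraic' throughout.

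Let $N(K,x)$ be the normal cone of $K$ at $x\in\partial K$. For $r\in\{1,\ldots,d\}$ we put
\[
\cN_r(K):=\bigcup\big\{N(K,x):x\in\partial K,\ \dim N(K,x)\leq r\big\}\subset\RR^d .
\]
If $K$ is tame, each of these sets is a finite union of manifolds and so has an integer dimension. We define
\begin{equation}\label{eq:km}
k(K):=\dim\cN_1(K)\qquad\text{and}\qquad m(K):=\max\big\{r:\dim\cN_r(K)=r\,k(K)\big\}.
\end{equation}
Clearly $k(K)\,m(K)\leq d$, and we shall see that $\dim\cN_r(K)$ never exceeds $r\,k(K)$.

Both numbers have a geometric meaning. The number $k(K)-1$ is the largest rank of the second fundamental form on the $C^2$ part of $\partial K$, see Remark \ref{rem:rank}. The number $m(K)$ counts how many boundary hypersurfaces of this maximal rank can meet along a ridge while being curved in independent directions, see Lemma \ref{lem:corner}.

\begin{theorem}\label{thm:main}
Let $K\subset\RR^d$, $d\geq2$, be a tame convex body, and put $k=k(K)$ and $m=m(K)$. Then, for all $j\in\{0,\ldots,d-1\}$ and as $n\to\infty$,
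\[
\EE f_j(K_n)\asymp n^{\frac{k-1}{k+1}}(\ln n)^{m-1}
\qquad\text{and}\qquad
\EE\vol(K\setminus K_n)\asymp n^{-\frac{2}{k+1}}(\ln n)^{m-1}.
\]
Moreover, as $\delta\downarrow0$,
\begin{equation}\label{eq:floating}
\vol(K\setminus K_{[\delta]})\asymp\delta^{\frac{2}{k+1}}\Big(\ln\frac1\delta\Big)^{m-1}.
\end{equation}
\end{theorem}

The implied constants depend on $K$. For semialgebraic bodies of volume one with $k\geq2$, the constants in the upper bounds depend only on $d$ and on the number and degrees of the defining polynomials. The previously known rates appear as the following special cases.
\begin{itemize}
\item[(i)] If some open part of $\partial K$ has positive Gauss curvature, then $k=d$ and $m=1$.
\item[(ii)] We have $k=1$ precisely if $K$ is a polytope, and then $m=d$.
\item[(iii)] The normal cones of a product are the products of the normal cones of the factors. Hence $k$ of a product is the largest value of $k$ among the factors, and $m$ is the sum of the values of $m$ over the factors attaining this maximum. For balls this gives \eqref{eq:BGT}. It also confirms, for tame products, the conjecture of \cite{BGT} that the balls may be replaced by smooth bodies with positive curvature.
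\end{itemize}

\begin{corollary}\label{cor:main}
Let $d\geq2$ and $j\in\{0,\ldots,d-1\}$.
\begin{itemize}
\item[(A)] The pairs $(k(K),m(K))$ of tame convex bodies in $\RR^d$ are exactly $(1,d)$ and the pairs of positive integers $(k,m)$ with $k\geq2$ and $km\leq d$. In particular, every tame convex body has the same growth rate as some product of Euclidean balls.
\item[(B)] If $K$ is tame and not a polytope, then $\EE f_j(K_n)$ grows at least like $n^{1/3}$. If $d\geq3$, $K$ is tame and the Gauss curvature vanishes on the $C^2$ part of $\partial K$, then $\EE f_j(K_n)$ grows at most like $n^{(d-2)/d}$.
\item[(C)] The containers listed in Table \ref{tab:examples} have the growth rates stated there.
\end{itemize}
\end{corollary}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{p{7.2cm}||c|c|c|c}
container $K$ & $d$ & $k$ & $m$ & $\EE f_j(K_n)\asymp$\\
\hline
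real $N\times N$ density matrices, $N\geq2$ & $\binom{N+1}{2}-1$ & $N$ & $1$ & $n^{\frac{N-1}{N+1}}$\\
complex $N\times N$ density matrices, $N\geq2$ & $N^2-1$ & $2N-1$ & $1$ & $n^{\frac{N-1}{N}}$\\
$N\times N$ correlation matrices, $N\geq3$ & $\binom N2$ & $N$ & $1$ & $n^{\frac{N-1}{N+1}}$\\
operator norm ball in $\RR^{p\times q}$, $p,q\geq2$ & $pq$ & $p+q-1$ & $1$ & $n^{\frac{p+q-2}{p+q}}$\\
non-negative trigonometric polynomials of degree at most $N$ and mean one & $2N$ & $2$ & $N$ & $n^{\frac13}(\ln n)^{N-1}$\\
convex hull of the curve $(\cos it,\sin it)_{i=1}^N$ & $2N$ & $N+1$ & $1$ & $n^{\frac{N}{N+2}}$
\end{tabular}
\caption{Growth rates for some classical semialgebraic containers. Density matrices are positive semidefinite with trace one, and correlation matrices are positive semidefinite with unit diagonal.}
\label{tab:examples}
\end{table}

For example, the only rates in $\RR^3$ are $(\ln n)^2$, $n^{1/3}$ and $n^{1/2}$. In $\RR^4$ they are $(\ln n)^3$, $n^{1/3}$, $n^{1/3}\ln n$, $n^{1/2}$ and $n^{3/5}$. The planar examples of \cite{SchuttWerner92,ThaleWinter} show that some form of tameness is indispensable. We point out that Theorem \ref{thm:main} concerns the uniform distribution, so the beta-weighted results of \cite{BGT} are not contained in it.

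\medskip

The upper bound in \eqref{eq:floating} is proved by induction on the dimension. We cover $\partial K$ by charts that have bounded second derivatives and respect the rulings of the boundary. Such charts are provided by the Yomdin--Gromov lemma \cite{Yomdin,Gromov,PilaWilkie} in the cellular form due to Binyamini and Novikov \cite{BinyaminiNovikov}. They yield a lower bound for the Macbeath regions, which takes the place of the rolling ball argument of \cite{SchuttWerner90}. The Jacobian of a chart may degenerate badly, but it enters the resulting integral with a non-negative exponent. This is why singularities produce no new rates. What remains is the same problem for the faces of $K$. To count the logarithms we compare the normal cones of the faces with those of $K$, by a tangent space argument in the spirit of Terracini's lemma on secant varieties. The lower bound comes from a single boundary point near which $K$ resembles a product of $m$ balls of dimension $k$.

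Section \ref{sec:prelim} collects the background material. The geometric lemmas are established in Section \ref{sec:geometry}, and Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}. Section \ref{sec:open} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $B^d$ for the Euclidean unit ball, $\cH^q$ for the $q$-dimensional Hausdorff measure and $\lin$ for the linear hull. The relations $\lesssim$ and $\gtrsim$ are inequalities up to positive constant factors. Faces and sections of a convex body are regarded as convex bodies in their own affine hulls, and a single point has volume one. A boundary point is \emph{regular} if its normal cone is a ray, which is the case for $\cH^{d-1}$-almost all boundary points. For general facts from convex geometry we refer to \cite{Schneider}.

The \emph{dual cone} $K^*$ of a convex body $K$ consists of the affine functions on the affine hull of $K$ that are non-negative on $K$. It is a closed pointed convex cone of dimension $\dim K+1$. If $o$ is an interior point of $K$, then $\{\phi\in K^*:\phi(o)=1\}$ is a compact base of $K^*$, and it is an affine copy of the polar body. Every linear functional that is non-negative on $K^*$ is a non-negative multiple of the evaluation at a point of $K$. The map $\phi\mapsto-\nabla\phi$ is a bijection from $\partial K^*$ onto the space of normal vectors, and through it we identify
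\[
N(K,x)=\{\phi\in K^*:\phi(x)=0\}.
\]
For $\xi\in K^*$ we denote by $\Phi(\xi)$ the smallest face of $K^*$ containing $\xi$. The point $\xi$ lies in its relative interior, and
\begin{equation}\label{eq:face}
\lin\Phi(\xi)=\{\phi:\xi\pm\varepsilon\phi\in K^*\text{ for some }\varepsilon>0\}.
\end{equation}
The \emph{skeleton} $\Sigma_r(K)$ is the union of all faces of $K^*$ of dimension at most $r$. Thus $\Sigma_0(K)=\{0\}$, and $\Sigma_1(K)$ is the union of the extreme rays. By Asplund's theorem \cite{Asplund}, every point in a face of dimension at most $q$ of a compact convex set is a limit of points in exposed faces of dimension at most $q$. Applied to the base of $K^*$, it gives
\begin{equation}\label{eq:asplund}
\cN_r(K)\subset\Sigma_r(K)\subset\overline{\cN_r(K)},\qquad 1\leq r\leq\dim K.
\end{equation}

\subsection{Tame sets}\label{sec:tame}

A \emph{structure} on the real field assigns to each $N$ a Boolean algebra of subsets of $\RR^N$, called \emph{definable} sets. It is required that semialgebraic sets are definable and that products and coordinate projections of definable sets are definable. The structure is \emph{o-minimal} if every definable subset of $\RR$ is a finite union of points and intervals. We fix such a structure. A map is definable if its graph is, and a \emph{definable family} is the family of fibres of a definable set. Every set described by a first-order formula in terms of definable sets is definable. This applies to $K^*$, $\cN_r(K)$ and $\Sigma_r(K)$ if $K$ is definable. We use the following standard facts, see \cite{vdD,vdDMiller}.
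\begin{itemize}
\item[(T1)] A definable set is a finite disjoint union of definable $C^2$ cells, which can be chosen such that a given definable map is $C^2$ on each of them. Cells are $C^2$ manifolds, and the projection onto an initial block of coordinates maps a cell submersively onto a cell.
\item[(T2)] The dimension of a definable set is the largest dimension of its cells. A definable map does not raise the dimension. If all fibres of a definable surjection $X\to Y$ have dimension $q$, then $\dim X=\dim Y+q$. The dimension is a definable function of the parameter of a definable family. Discrete definable sets are finite, and $\dim(\overline X\setminus X)<\dim X$ for $X\neq\emptyset$.
\item[(T3)] From each member of a definable family of non-empty sets one can select a point that is a definable function of the parameter.
\end{itemize}
By the constant rank theorem, an injective definable $C^1$ map on a manifold is an immersion outside a set of lower dimension. Moreover, (T2) and \eqref{eq:asplund} show that $\cN_r(K)$ may be replaced by $\Sigma_r(K)$ in the definition \eqref{eq:km}.

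\begin{remark}\label{rem:rank}
By {\rm(T1)} the boundary of a tame convex body is of class $C^2$ on a dense open subset. The image of this subset under the Gauss map has dimension equal to the largest rank of the second fundamental form. The normal at any regular point lies in the closure of this image. Hence the largest rank is $k(K)-1$.
\end{remark}

\subsection{Cellular parametrizations}

A \emph{basic cell} in $\RR^N$ is a product of $N$ factors, each equal to $(0,1)$ or to $\{0\}$. A continuous map $g=(g_1,\ldots,g_N)$ from a basic cell to $\RR^N$ is \emph{cellular} if each $g_i$ depends only on the first $i$ variables and is strictly increasing in the $i$-th variable. In particular, the first $i$ components of $g$ form an injective function of the first $i$ variables. The following is the main theorem of Binyamini and Novikov \cite{BinyaminiNovikov} for derivatives of order two, after a rescaling.

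\begin{proposition}[Cellular Yomdin--Gromov lemma]\label{prop:YG}
Every bounded definable set $X\subset\RR^N$ is the union of the images of finitely many definable cellular maps of class $C^2$ whose first and second partial derivatives are bounded.
\end{proposition}

\subsection{Macbeath regions}

For $z\in K$ let $M_K(z):=(K-z)\cap(z-K)$ be the Macbeath region of $z$, centred at the origin. We put
\[
u_K(z):=\vol M_K(z)\qquad\text{and}\qquad w_K(\delta):=\vol\{z\in K:u_K(z)\leq\delta\}.
\]
As a function of $\delta/\vol(K)$, the quotient $w_K(\delta)/\vol(K)$ is invariant under affine maps. By convexity,
\begin{equation}\label{eq:Mconvex}
M_K((1-h)x+hy)\supset(1-h)M_K(x)+hM_K(y),\qquad x,y\in K,\ h\in[0,1].
\end{equation}
A cap of $K$ that contains $z$ also contains at least half of $z+M_K(z)$. Therefore
\begin{equation}\label{eq:wet}
\vol(K\setminus K_{[\delta]})\leq w_K(2\delta).
\end{equation}

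\section{Skeleta, ruled charts and geometric estimates}\label{sec:geometry}

Throughout this section we fix an integer $k\geq2$, and all convex bodies are definable. For a body $F$ with $\dim\Sigma_1(F)\leq k$ we put
\[
m_k(F):=\max\{r\geq0:\dim\Sigma_r(F)=rk\}.
\]
Then $k\,m_k(F)\leq\dim F$, and $m_k(K)=m(K)$ if $k=k(K)$. By a cone we mean a set that is invariant under multiplication by positive scalars.

\subsection{Skeleta of the dual cone}

\begin{lemma}\label{lem:count}
Let $\dim\Sigma_1(F)\leq k$ and $r\geq1$.
\begin{itemize}
\item[(1)] We have $\dim\Sigma_r(F)\leq rk$. If equality holds, then it also holds for all smaller values of $r$.
\item[(2)] Let $\cB\subset F^*$ be a definable cone with $\dim\cB\leq k-1$. Then the union of all faces of $F^*$ of dimension at most $r$ that contain a non-zero element of $\cB$ has dimension at most $rk-1$.
\end{itemize}
\end{lemma}

\begin{proof}
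Let $\Phi$ be a face of dimension at most $r$, and let $\xi,b\in\Phi$ with $b\neq0$. Since $\Phi$ is closed and pointed, there is a largest $\lambda\geq0$ with $\xi-\lambda b\in\Phi$. This point lies on the relative boundary of $\Phi$ and hence in $\Sigma_{r-1}(F)$. Choosing $b$ on an extreme ray gives $\Sigma_r(F)\subset\Sigma_1(F)+\Sigma_{r-1}(F)$, which proves (1). Choosing $b\in\cB$ shows that the union in (2) is contained in $(\cB\cup\{0\})+\Sigma_{r-1}(F)$, a set of dimension at most $(k-1)+(r-1)k$.
\end{proof}

Next we pass from $K$ to a section. The section may lie in the boundary of $K$, and then an element of its dual cone need not extend to an element of $K^*$. The following lemma shows that such elements are rare.

\begin{lemma}\label{lem:section}
Let $\dim\Sigma_1(K)\leq k$, and let $A$ be an affine subspace such that $F=K\cap A$ has non-empty interior in $A$. Put
\[
G:=\{\phi|_A:\phi\in\Sigma_1(K)\}\qquad\text{and}\qquad\cB:=\overline G\setminus G.
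\]
\begin{itemize}
\item[(1)] We have $\dim\Sigma_1(F)\leq k$ and $\dim\cB\leq k-1$. If a face of $F^*$ is disjoint from $\cB$, then each of its elements is the restriction of an element of $K^*$.
\item[(2)] We have $m_k(F)\leq m_k(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
The cone $K^*$ is generated by $\Sigma_1(K)$. So the convex cone generated by $G$ contains the positive constants, and $F$ is the set of points of $A$ at which all elements of $G$ are non-negative. By the bipolar theorem, $F^*$ is the closed convex cone generated by $G$. Milman's converse of the Krein--Milman theorem gives $\Sigma_1(F)\subset\overline G$. Since $\dim G\leq k$, the two dimension bounds follow from (T2). If a face of $F^*$ is disjoint from $\cB$, then its extreme rays lie in $G$. This proves (1).

Let $r=m_k(F)\geq1$. By (1) and Lemma \ref{lem:count}, those $\eta\in\Sigma_r(F)$ that extend to an element of $K^*$ form a set of dimension $rk$. For such an $\eta$ the set $\{\xi\in K^*:\xi|_A=\eta\}$ is non-empty, closed, convex and contains no line. It therefore has an extreme point $\xi$. By \eqref{eq:face}, restriction to $A$ maps $\lin\Phi(\xi)$ into $\lin\Phi(\eta)$, and it is injective there because $\xi$ is extreme. Thus $\xi\in\Sigma_r(K)$. It follows that $\dim\Sigma_r(K)\geq rk$, which proves (2).
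\end{proof}

\subsection{Ruled charts}

Let $K\subset\RR^d$ be a convex body and $\kappa\in\{0,\ldots,d-1\}$. A \emph{ruled chart} of rank $\kappa$ is a pair of injective definable $C^2$ maps
\[
\nu:(0,1)^\kappa\to\mathbb{S}^{d-1},\qquad x:(0,1)^\kappa\times(0,1)^{d-1-\kappa}\to\partial K,
\]
such that $x(\theta,s)$ is a regular boundary point with outer unit normal $\nu(\theta)$. The cube $(0,1)^0$ is a single point of mass one. Since all positive multiples of $\nu(\theta)$ lie in $\cN_1(K)$, we have
\begin{equation}\label{eq:rank}
\kappa+1\leq\dim\Sigma_1(K).
\end{equation}

\begin{lemma}\label{lem:charts}
For every definable family of convex bodies $K$ with $B^d\subset K\subset dB^d$ there is a constant $C_0$ with the following property. The boundary of each member is covered, up to an $\cH^{d-1}$-null set, by at most $C_0$ ruled charts whose first and second partial derivatives are bounded by $C_0$.
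\end{lemma}

\begin{proof}
After applying $t\mapsto t/(1+|t|)$ to each of its coordinates, we may assume that the parameter $a$ of the family ranges over a bounded set. Apply Proposition \ref{prop:YG} to the set of triples $(a,\nu,x)$, with the coordinates in this order, for which $x$ is a regular boundary point of $K_a$ with outer unit normal $\nu$.

Fix $a$. For each of the cellular maps, at most one value of the first block of variables is mapped to $a$. Freezing this value leaves a map of the form $(\theta,s)\mapsto(\nu(\theta),x(\theta,s))$, in which $\nu$ is injective. The map $x$ is injective as well, because a regular point determines its normal. So there are at most $d-1$ variables. The maps with fewer than $d-1$ variables cover a null set, and the others are ruled charts. Their number and their derivatives are bounded independently of $a$.
\end{proof}

Fix a ruled chart and some $s_0\in(0,1)^{d-1-\kappa}$. We define
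\[
\ell_\theta(y):=\nu(\theta)\cdot(x(\theta,s_0)-y)\qquad\text{and}\qquad F_\theta:=\{y\in K:\ell_\theta(y)=0\}.
\]
Then $\ell_\theta\in K^*$ depends on $\theta$ in a $C^2$ way, and the face $F_\theta$ contains all points $x(\theta,s)$. We write $\partial_a$ for the derivative in $\theta_a$ and $\partial_v$ for the derivative in a direction $v\in\RR^\kappa$. Let
\[
Q_\theta(y):=\big(\partial_a\partial_b\ell_\theta(y)\big)_{a,b=1}^\kappa ,
\]
which is an affine function of $y$. If $y\in F_\theta$, then $\theta'\mapsto\ell_{\theta'}(y)$ has a minimum at $\theta$. Hence $\partial_v\ell_\theta(y)=0$ for all $v$, and $Q_\theta(y)$ is positive semidefinite. Differentiating the identities $\ell_\theta(y)=0$ and $\partial_v\ell_\theta(y)=0$ along a $C^1$ curve $(\theta(t),y(t))$ with $y(t)\in F_{\theta(t)}$, we obtain
\begin{equation}\label{eq:tangent}
\nabla\ell_\theta\cdot\dot y=0\qquad\text{and}\qquad\nabla(\partial_v\ell_\theta)\cdot\dot y=-v^{T}Q_\theta(y)\,\dot\theta .
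\end{equation}
We call $\theta$ \emph{good} if the differential of $\nu$ has rank $\kappa$ at $\theta$ and the differential of $x$ has rank $d-1$ at $(\theta,s)$ for some $s$. Since both maps are injective, the good parameters form a definable set of full measure.

\begin{lemma}\label{lem:faces}
If $\theta$ is good, then the affine hull of $F_\theta$ is the subspace
\[
A_\theta:=\{y:\ell_\theta(y)=\partial_1\ell_\theta(y)=\ldots=\partial_\kappa\ell_\theta(y)=0\}
\]
of dimension $d-1-\kappa$. Moreover, $F_\theta=K\cap A_\theta$, and $Q_\theta(y)$ is positive definite for some $y\in F_\theta$.
\end{lemma}

\begin{proof}
The vectors $\nu,\partial_1\nu,\ldots,\partial_\kappa\nu$ are linearly independent, so $\dim A_\theta=d-1-\kappa$. We have already seen that $F_\theta\subset A_\theta$, and hence $F_\theta=K\cap A_\theta$. Choose $s$ such that the differential of $x$ has full rank, and put $y=x(\theta,s)$. The derivatives of $x$ with respect to $s$ span the direction space of $A_\theta$, so $A_\theta$ is the affine hull of $F_\theta$. If $Q_\theta(y)v=0$, then \eqref{eq:tangent} shows that $\partial_vx$ lies in this direction space as well. This forces $v=0$.
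\end{proof}

\subsection{Reduction to the faces}

The next lemma is the key estimate. For $\theta\in(0,1)^\kappa$ we put
\[
\rho_a:=\min\{\theta_a,1-\theta_a\}\qquad\text{and}\qquad\rho(\theta):=\prod_{a=1}^\kappa\rho_a .
\]

\begin{lemma}\label{lem:reduction}
Let $B^d\subset K\subset dB^d$, and let $\partial K$ be covered by ruled charts as in Lemma \ref{lem:charts}. Then, for $0<\delta<\vol(\frac12B^d)$,
\[
w_K(\delta)\lesssim\sum_{\text{\rm charts}}\ \int_{(0,1)^\kappa}\int_{F_\theta}\min\bigg\{1,\Big(\frac{\delta}{\rho(\theta)\,u_{F_\theta}(y)}\Big)^{\frac{2}{\kappa+2}}\bigg\}\,\dint y\,\dint\theta .
\]
The implied constant depends only on $d$ and $C_0$.
\end{lemma}

\begin{proof}
We write the points of $K$ as $z=(1-h)x$ with $x\in\partial K$ and $h\in[0,1]$. By \eqref{eq:Mconvex} we have $M_K(z)\supset hB^d$, so $u_K(z)\leq\delta$ forces $h\leq1/2$. Since $K\subset dB^d$, this gives
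\begin{equation}\label{eq:columns}
w_K(\delta)\leq d\int_{\partial K}\cH^1\big(\{h\in[0,\tfrac12]:u_K((1-h)x)\leq\delta\}\big)\,\cH^{d-1}(\dint x).
\end{equation}

Let $x=x(\theta,s)$ with $\theta$ good, let $0<h\leq1/2$, and put $z=(1-h)x$. We exhibit three kinds of vectors in $M_K(z)$. By \eqref{eq:Mconvex}, the region $M_K(z)$ contains $\frac12M_{F_\theta}(x)$, and it contains $\pm h\nu(\theta)$. Next, put $t_a:=c\sqrt h\,\rho_a$, where $c\in(0,1)$ is so small that
\[
\big\|x(\theta\pm t_ae_a,s)-x\mp t_a\partial_ax\big\|\leq h.
\]
By Taylor's formula, $c$ can be chosen depending only on $d$ and $C_0$. It follows that
\[
z\pm(1-h)t_a\partial_ax\in(1-h)\,x(\theta\pm t_ae_a,s)+hB^d\subset K.
\]
Thus $M_K(z)$ also contains $\pm\frac12t_a\partial_ax$ for $a=1,\ldots,\kappa$.

Let $J=J(\theta,s)$ be the $\kappa$-dimensional volume of the parallelepiped spanned by the projections of $\partial_1x,\ldots,\partial_\kappa x$ onto the orthogonal complement of $A_\theta$, with $J=1$ if $\kappa=0$. The vector $\nu(\theta)$ lies in this complement, and by \eqref{eq:tangent} it is orthogonal to all $\partial_ax$. Since $M_K(z)$ is convex, we conclude that
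\begin{equation}\label{eq:macbeath}
u_K((1-h)x)\gtrsim h^{\frac{\kappa+2}{2}}\,\rho(\theta)\,J\,u_{F_\theta}(x).
\end{equation}

The derivatives of $x$ with respect to $s$ are parallel to $A_\theta$. So the Jacobian of the chart is the product of $J$ and the Jacobian of $x(\theta,\cdot)$. Put $p:=2/(\kappa+2)\leq1$ and $b:=\delta/(\rho(\theta)u_{F_\theta}(x))$. By \eqref{eq:macbeath}, the integrand in \eqref{eq:columns} multiplied by $J$ is at most a constant times
\[
J\min\{1,(b/J)^p\}=\min\{J,J^{1-p}b^p\}\lesssim\min\{1,b^p\},
\]
because $J$ is bounded from above. Finally, $x(\theta,\cdot)$ maps injectively into $F_\theta$, and the area formula gives the claim.
\end{proof}

A chart of the maximal rank $k-1$ will contribute one logarithm more than its faces. We therefore need to know that $m_k$ drops when we pass to these faces.

\begin{lemma}\label{lem:drop}
Let $\dim\Sigma_1(K)\leq k$, and consider a ruled chart of $K$ of rank $k-1$. Then $m_k(F_\theta)\leq m_k(K)-1$ for almost all $\theta$.
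\end{lemma}

\begin{proof}
By \eqref{eq:rank} we have $m_k(K)\geq1$. Suppose that the claim is false. By (T1) and (T2) there are $r\geq m_k(K)$ and an open definable set $U$ of good parameters such that $m_k(F_\theta)=r$ for all $\theta\in U$. We show that $\dim\Sigma_{r+1}(K)\geq(r+1)k$, which contradicts the definition of $m_k(K)$.

Let $\theta\in U$. For $v\in\RR^{k-1}$ consider the affine function $q_v(y):=v^TQ_\theta(y)v$ on $A_\theta$. It belongs to $F_\theta^*$, and by Lemma \ref{lem:faces} it is non-zero if $v\neq0$. Let $\cB_\theta$ be the union of $\{q_v:v\neq0\}$ and the cone $\cB$ that Lemma \ref{lem:section} assigns to the section $F_\theta$. Then $\dim\cB_\theta\leq k-1$. Let $\Xi_\theta$ be the union of all normal cones $N(F_\theta,y)$ of dimension at most $r$ that are disjoint from $\cB_\theta$. By \eqref{eq:asplund} and Lemma \ref{lem:count} we have $\dim\Xi_\theta=rk$. For every $\eta\in\Xi_\theta$ there are a point $y\in F_\theta$ and a function $\tilde\eta\in K^*$ such that
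\begin{equation}\label{eq:selection}
\eta(y)=0,\qquad\dim N(F_\theta,y)\leq r,\qquad Q_\theta(y)\text{ is positive definite},\qquad\tilde\eta|_{A_\theta}=\eta .
\end{equation}
Here the third property holds because no $q_v$ with $v\neq0$ vanishes at $y$, and the fourth follows from Lemma \ref{lem:section}.

We regard $\eta$ as an affine function on $\RR^d$ that is constant in the directions orthogonal to $A_\theta$. The pairs $(\theta,\eta)$ with $\theta\in U$ and $\eta\in\Xi_\theta$ then form a definable set of dimension $(k-1)+rk$. By (T3) we may choose $y$ and $\tilde\eta$ as definable functions of $(\theta,\eta)$. By (T1) this set contains a cell $\cM$ of dimension $(k-1)+rk$ on which $y$ is $C^1$. The fibres of $\cM$ over $U$ have dimension at most $rk$, so $\cM$ projects submersively onto an open subset of $U$.

We claim that $\dim N(K,y)\leq r+1$ at every point of $\cM$. If $\phi\in N(K,y)$, then the function $\phi\circ y$ on $\cM$ is non-negative and vanishes at the given point. Hence $\nabla\phi\cdot\dot y=0$ along every $C^1$ curve in $\cM$ through this point. By linearity the same holds for all $\phi\in\lin N(K,y)$. Suppose that such a $\phi$ vanishes on $A_\theta$. Then $\phi=c\,\ell_\theta+\partial_v\ell_\theta$ for some $c\in\RR$ and $v\in\RR^{k-1}$. Choosing a curve with $\dot\theta=v$ and using \eqref{eq:tangent}, we get $v^TQ_\theta(y)v=0$ and thus $v=0$. So the restriction map from $\lin N(K,y)$ to $\lin N(F_\theta,y)$ has a kernel of dimension at most one, and the claim follows from \eqref{eq:selection}.

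As a consequence, the definable map
\[
\cM\times(0,\infty)\ni(\theta,\eta,\lambda)\longmapsto\xi:=\tilde\eta+\lambda\ell_\theta\in N(K,y)
\]
takes its values in $\Sigma_{r+1}(K)$. Its domain has dimension $(r+1)k$, so it remains to show that its fibres are finite. Let $(\theta,\eta,\lambda)$ and $(\theta',\eta',\lambda')$ have the same image $\xi$, and let $y=y(\theta,\eta)$. Then $0\leq\lambda'\ell_{\theta'}(y)\leq\xi(y)=0$. Since $Q_\theta(y)$ is positive definite, $\theta$ is an isolated zero of $\theta'\mapsto\ell_{\theta'}(y)$. The values of $\theta$ in the fibre therefore form a discrete definable set, which is finite. Finally, $\xi$ and $\theta$ determine $\eta=\xi|_{A_\theta}$ and then $\lambda$.
\end{proof}

\subsection{Existence of a corner}

The last lemma of this section provides the boundary point used in the lower bound. Its proof includes the classical approximation of extreme points by farthest points, which goes back to Straszewicz.

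\begin{lemma}\label{lem:corner}
Let $K\subset\RR^d$ satisfy $k(K)=k$, and put $m=m(K)$. There are a point $x_0\in\partial K$, a closed ball $D\subset\RR^{k-1}$ centred at the origin, and $C^2$ maps $\ell_1,\ldots,\ell_m:D\to K^*$ with the following properties.
\begin{itemize}
\item[(1)] The $mk$ affine functions $\ell_i(0)$ and $\partial_a\ell_i(0)$, where $1\leq i\leq m$ and $1\leq a\leq k-1$, vanish at $x_0$ and are linearly independent.
\item[(2)] For each $i$, the Hessian of $\theta\mapsto\ell_i(\theta)(x_0)$ is positive definite on $D$.
\item[(3)] A point $z$ sufficiently close to $x_0$ lies in $K$ if and only if $\ell_i(\theta)(z)\geq0$ for all $i$ and all $\theta\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an interior point $o$ of $K$ and put $E:=\{\phi\in\Sigma_1(K):\phi(o)=1\}$. Then $\overline E$ is compact and has dimension $k-1$. By (T1) and (T2) it has a relatively open definable subset $E'$ that is a $C^2$ manifold of dimension $k-1$ and satisfies $\dim(\overline E\setminus E')\leq k-2$.

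\smallskip
\emph{A patch of the skeleton.} We apply Lemma \ref{lem:count} to the cone over $\overline E\setminus E'$. It shows that all $\xi\in\Sigma_m(K)$ outside a set of dimension less than $mk$ satisfy
\[
\dim\Phi(\xi)=m\qquad\text{and}\qquad\Phi(\xi)\cap\overline E\subset E'.
\]
By Carath\'eodory's theorem and (T3), each such $\xi$ can be written as $\sum_{i=1}^m\lambda_i\phi_i$, where $\lambda_i\geq0$ and $\phi_i\in\Phi(\xi)\cap E'$ are definable functions of $\xi$. The map $\xi\mapsto(\lambda_i,\phi_i)_{i=1}^m$ is injective, and both its domain and its target $([0,\infty)\times E')^m$ have dimension $mk$. Its image therefore has interior points at which all $\lambda_i$ are positive. Near such a point we use definable local coordinates $\phi_i=\ell_i(\theta_i)$ on $E'$. We obtain an open definable set $\cO$ of parameters on which
\[
S(\lambda,\theta):=\sum_{i=1}^m\lambda_i\ell_i(\theta_i)\in\Sigma_m(K)
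\]
is injective. After shrinking $\cO$, the map $S$ is an embedding. By (T2), the set $S(\cO)$ meets the closure of $\Sigma_m(K)\setminus S(\cO)$ in a set of dimension less than $mk$. Shrinking $\cO$ again, we may thus assume that $S(\cO)$ is relatively open in $\Sigma_m(K)$.

Since $S$ is an immersion, the $mk$ functions $\ell_i(\theta_i)$ and $\partial_a\ell_i(\theta_i)$ are linearly independent. In particular, the functions $\ell_i(\theta_i)$ form a basis of $\lin\Phi(S(\lambda,\theta))$.

\smallskip
\emph{The faces are simplicial.} We may shrink $\cO$ further such that
\begin{equation}\label{eq:simplex}
\Phi(S(\lambda,\theta))\cap\overline E=\{\ell_1(\theta_1),\ldots,\ell_m(\theta_m)\},\qquad(\lambda,\theta)\in\cO .
\end{equation}
Otherwise, by (T1) and (T3), there is an open set of parameters on which we can select a further point $\phi=\sum_ic_i\ell_i(\theta_i)\in\overline E$ with $C^1$ coefficients $c_i$. At least two of these coefficients are non-zero, because $\phi(o)=1$. Modulo the linear hull of the $\ell_i(\theta_i)$, the derivative of $\phi$ with respect to the $a$-th coordinate of $\theta_i$ equals $c_i\,\partial_a\ell_i(\theta_i)$. So the differential of $\phi$ has rank at least $2(k-1)>k-1$. This contradicts $\dim\overline E=k-1$.

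\smallskip
\emph{Choice of $x_0$.} Take any $\xi_0\in S(\cO)$. The constant function $\xi_0(o)$ is an interior point of $K^*$, so it does not lie in $\lin\Phi(\xi_0)$. We can therefore choose a linear subspace $V\subset\{\phi:\phi(o)=0\}$ that contains $\xi_0(o)-\xi_0$ and is complementary to $\lin\Phi(\xi_0)$ in the space of affine functions. The slice $P:=K^*\cap(\xi_0+V)$ is compact and meets the interior of $K^*$. By \eqref{eq:face}, a point $\xi\in P$ is extreme in $P$ if and only if $V\cap\lin\Phi(\xi)=\{0\}$. Hence $\xi_0$ is extreme in $P$, and all extreme points of $P$ lie in $\Sigma_m(K)$.

Since $\xi_0$ is extreme, there are open half-spaces that contain $\xi_0$ and meet $P$ in arbitrarily small sets. Fix a Euclidean norm on the space of affine functions, and choose a centre in $\xi_0+V$ far away on the other side of such a half-space. A point $\xi$ of $P$ that is farthest from this centre lies in the half-space and is extreme in $P$. In this way we find $\xi\in S(\cO)$ and an affine function $\Lambda$ on $\xi_0+V$ such that
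\[
\Lambda(\xi)=0\qquad\text{and}\qquad\Lambda(\phi)\geq\|\phi-\xi\|^2\quad\text{for all }\phi\in P.
\]
As $P$ meets the interior of $K^*$, the Hahn--Banach theorem extends $\Lambda$ to a linear functional that is non-negative on $K^*$. Thus $\Lambda(\phi)=c\,\phi(x_0)$ for some $c>0$ and $x_0\in K$. We translate the coordinates such that $\xi=S(\lambda,0)$.

\smallskip
\emph{Quadratic growth.} The space $W:=\lin\Phi(\xi)$ is complementary to $V$, and all its elements vanish at $x_0$. Let $\pi$ be the projection onto $V$ along $W$. If $\phi\in K^*$ is close to $\xi$, then $2\xi-(\phi-\pi\phi)$ lies in $W$ and is close to $\xi$, so it belongs to $\Phi(\xi)$. Its midpoint with $\phi$ is $\xi+\frac12\pi\phi$, which therefore lies in $P$. This yields
\begin{equation}\label{eq:growth}
\phi(x_0)\gtrsim\|\pi\phi\|^2\qquad\text{for all }\phi\in K^*\text{ close to }\xi .
\end{equation}
Applying \eqref{eq:growth} to $\xi+\varepsilon\phi$ with $\phi\in N(K,x_0)$ shows that $N(K,x_0)=\Phi(\xi)$. Applying it to $\xi+\lambda_i(\ell_i(\theta)-\ell_i(0))$ shows that
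\[
\ell_i(\theta)(x_0)\gtrsim\|\pi\ell_i(\theta)\|^2\gtrsim\|\theta\|^2
\]
for small $\theta$, because the functions $\partial_a\ell_i(0)$ are linearly independent modulo $W$. This gives (1), and also (2) if $D$ is small enough.

Finally, remove from $\overline E$ the images of the interior of $D$ under $\ell_1,\ldots,\ell_m$. The remaining set is compact. By \eqref{eq:simplex} and $N(K,x_0)=\Phi(\xi)$, all its elements are positive at $x_0$, and hence on a common neighbourhood of $x_0$. Since $K=\{z:\phi(z)\geq0\text{ for all }\phi\in\overline E\}$, property (3) follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Initial preparation}

By affine invariance we may assume that $\vol(K)=1$. In view of \eqref{eq:BL}, all assertions of Theorem \ref{thm:main} follow from \eqref{eq:floating}. We prove the two inequalities in \eqref{eq:floating} separately.

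\subsection{Step 0: The case \texorpdfstring{$k=1$}{k=1}}

If $k(K)=1$, then $K^*$ has finitely many extreme rays, so $K$ is a polytope. The normal cones at its vertices have dimension $d$, and hence $m(K)=d$. In this case \eqref{eq:floating} is known, see \cite{BaranyLarman,Schutt91}. From now on we fix $k\geq2$.

\subsection{Step 1: Comparison functions}

Put $\beta:=2/(k+1)$ and fix $\gamma$ with $\beta<\gamma<2/k$. Note that $\gamma<1$. For $t>0$ we define
\[
\Psi_0(t):=\min\{t^\beta,t^\gamma\}\qquad\text{and}\qquad\Psi_r(t):=t^\beta\big(\ln(e+1/t)\big)^{r-1},\quad r\geq1.
\]
These functions satisfy $\Psi_r\leq\Psi_{r+1}$ and
\begin{equation}\label{eq:doubling}
\Psi_r(\lambda t)\leq\lambda^\gamma\,\Psi_r(t),\qquad\lambda\geq1.
\end{equation}
If $V>0$ is bounded from above, then $V\Psi_r(t/V)\lesssim\Psi_r(t)$, because $\beta<\gamma<1$. Moreover, for all $b>0$,
\begin{equation}\label{eq:integral}
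b^p\int_b^\infty t^{-p-1}\min\{1,\Psi_r(t)\}\,\dint t\lesssim
\begin{cases}
\Psi_r(b)&\text{if }p\geq2/k,\\
\Psi_{r+1}(b)&\text{if }p=\beta.
\end{cases}
\end{equation}
The first case follows from \eqref{eq:doubling} and $p>\gamma$. In the second case the integral over $t\geq1$ is bounded. For $b<1$, the integral over $b\leq t\leq1$ is bounded if $r=0$, and it is at most $(\ln(e+1/b))^r$ if $r\geq1$.

\subsection{Step 2: Upper bound}

The induction requires a statement that is uniform in families.

\begin{proposition}\label{prop:upper}
For every definable family of convex bodies in $\RR^d$ there is a constant $C$ such that each member $K$ with $\dim\Sigma_1(K)\leq k$ satisfies
\[
w_K(\delta)\leq C\,\vol(K)\,\Psi_{m_k(K)}\Big(\frac{\delta}{\vol(K)}\Big),\qquad\delta>0 .
\]
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ the body is a point, and $w_K(\delta)=\mathbf 1\{\delta\geq1\}\leq\Psi_0(\delta)$.

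Let $d\geq1$. The assertion is affinely invariant, and the affine images of the members of the family again form a definable family. By John's theorem we may thus assume that $B^d\subset K\subset dB^d$. It suffices to prove that $w_K(\delta)\lesssim\Psi_{m_k(K)}(\delta)$ for $\delta<\vol(\frac12B^d)$, since the assertion is trivial for larger $\delta$. We use Lemmas \ref{lem:charts} and \ref{lem:reduction}, and consider one chart of rank $\kappa$. By \eqref{eq:rank} we have $\kappa\leq k-1$.

For good $\theta$, the face $F_\theta=K\cap A_\theta$ is a section of $K$ of dimension $d-1-\kappa$, and its volume is bounded. The sections of this dimension of all members of the family, pulled back to $\RR^{d-1-\kappa}$ by affine maps, form one definable family. By Lemma \ref{lem:section} we have $\dim\Sigma_1(F_\theta)\leq k$. The induction hypothesis therefore gives
\[
w_{F_\theta}(t)\lesssim\min\{1,\Psi_{m_k(F_\theta)}(t)\},\qquad t>0,
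\]
with a constant that does not depend on $K$, on the chart or on $\theta$. With $p=2/(\kappa+2)$ and $b=\delta/\rho(\theta)$, the inner integral in Lemma \ref{lem:reduction} equals
\begin{equation}\label{eq:inner}
\int_{F_\theta}\min\Big\{1,\Big(\frac{b}{u_{F_\theta}(y)}\Big)^p\Big\}\,\dint y=p\,b^p\int_b^\infty t^{-p-1}w_{F_\theta}(t)\,\dint t .
\end{equation}
We distinguish two cases.
\begin{itemize}
\item[(i)] If $\kappa\leq k-2$, then $p\geq2/k$, and $m_k(F_\theta)\leq m_k(K)$ by Lemma \ref{lem:section}.
\item[(ii)] If $\kappa=k-1$, then $p=\beta$, and $m_k(F_\theta)+1\leq m_k(K)$ for almost all $\theta$ by Lemma \ref{lem:drop}.
\end{itemize}
In both cases \eqref{eq:integral} and \eqref{eq:doubling} show that, for almost all $\theta$, the expression in \eqref{eq:inner} is at most a constant times
\[
\Psi_{m_k(K)}\big(\delta/\rho(\theta)\big)\leq\rho(\theta)^{-\gamma}\,\Psi_{m_k(K)}(\delta).
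\]
Since $\gamma<1$, the function $\rho^{-\gamma}$ is integrable over $(0,1)^\kappa$. Summing over the at most $C_0$ charts completes the induction.
\end{proof}

Together with \eqref{eq:wet}, Proposition \ref{prop:upper} with $k=k(K)$ gives the upper bound in \eqref{eq:floating}. It also gives the uniformity stated after Theorem \ref{thm:main}, since semialgebraic sets defined by a bounded number of polynomials of bounded degree belong to one definable family.

\subsection{Step 3: Lower bound}

Let $k=k(K)$ and $m=m(K)$, and take $x_0$, $D$ and $\ell_1,\ldots,\ell_m$ from Lemma \ref{lem:corner}. For $z$ close to $x_0$ put
\[
h_i(z):=\min_{\theta\in D}\ell_i(\theta)(z),\qquad i\in\{1,\ldots,m\}.
\]
By properties (1) and (2) and the implicit function theorem, the minimum is attained at a unique point $\theta_i(z)$, which is a $C^1$ function of $z$ with $\theta_i(x_0)=0$. Hence $h_i$ is $C^1$, with $h_i(x_0)=0$ and $\nabla h_i(x_0)=\nabla\ell_i(0)$.

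The affine functions in (1) are linearly independent and have a common zero, so their gradients are linearly independent. In particular, $h=(h_1,\ldots,h_m)$ is a submersion near $x_0$. By (3), the body $K$ is given near $x_0$ by the inequalities $h_i\geq0$.

Let $z$ be close to $x_0$ and such that all $h_i=h_i(z)$ are positive. Write $\theta_i=\theta_i(z)$, and consider the cap
\[
C(z):=\Big\{y\in K:\sum_{i=1}^m\frac{\ell_i(\theta_i)(y)}{h_i}\leq 2m\Big\}.
\]
The point $z$ satisfies the defining inequality strictly. For $y\in C(z)$ we have $0\leq\ell_i(\theta_i)(y)\leq2mh_i$. The function $\theta\mapsto\ell_i(\theta)(y)$ is non-negative on $D$, and its second derivatives are bounded uniformly in $y\in K$. Taylor's formula at $\theta_i$ with the increments $\pm\sqrt{h_i}\,e_a$ therefore yields the Glaeser-type inequality
\[
\big|\partial_a\ell_i(\theta_i)(y)\big|\lesssim\sqrt{h_i},\qquad a\in\{1,\ldots,k-1\}.
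\]
By continuity, the gradients of the $mk$ functions $\ell_i(\theta_i)$ and $\partial_a\ell_i(\theta_i)$ are linearly independent, uniformly for $z$ near $x_0$. Since $K$ is bounded, we obtain
\[
\vol C(z)\lesssim\prod_{i=1}^mh_i\,h_i^{\frac{k-1}{2}}=(h_1\cdots h_m)^{\frac{k+1}{2}}.
\]
Consequently, there is a constant $c>0$ such that $z\notin K_{[\delta]}$ whenever $h_1\cdots h_m\leq c\,\delta^{2/(k+1)}$. As $h$ is a submersion with $h(x_0)=0$, there is an $\varepsilon>0$ such that, for small $\delta$,
\[
\vol(K\setminus K_{[\delta]})\gtrsim\vol\big\{t\in(0,\varepsilon)^m:t_1\cdots t_m\leq c\,\delta^{\frac2{k+1}}\big\}\gtrsim\delta^{\frac2{k+1}}\Big(\ln\frac1\delta\Big)^{m-1}.
\]

\subsection{Step 4: Conclusion}

Step 0 gives \eqref{eq:floating} for $k=1$, and Steps 2 and 3 give it for $k\geq2$. Inserting $\delta=1/n$ into \eqref{eq:BL} completes the proof of Theorem \ref{thm:main}.\qed

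\subsection{Proof of Corollary \ref{cor:main}}

For (A), recall that $km\leq d$ always holds and that $k=1$ forces $m=d$. The pair $(1,d)$ belongs to the cube. A pair $(k,m)$ with $k\geq2$ and $km\leq d$ belongs to the product of $m$ balls of dimension $k$ and $d-km$ segments.

For (B), a body that is not a polytope has $k\geq2$. If the Gauss curvature vanishes on the $C^2$ part of the boundary, then $k\leq d-1$ by Remark \ref{rem:rank}. For $d\geq3$ the case $k=d-1$ forces $m=1$, and smaller values of $k$ give smaller powers of $n$.

For (C) we compute the invariants. All listed bodies are semialgebraic. By Lemma \ref{lem:count}(1), the identity $\cN_2(K)=\cN_1(K)$ implies $m=1$.

\emph{Density matrices.} The normal cone at $X$ consists of the positive semidefinite matrices whose range lies in $\ker X$. It is a ray if $\dim\ker X=1$, and otherwise it has dimension at least three. So $\cN_2(K)=\cN_1(K)$ is the cone of positive semidefinite matrices of rank at most one. Its dimension is $N$ in the real case and $2N-1$ in the complex case.

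\emph{Correlation matrices.} This body is a section of the positive semidefinite cone through an interior point. So the normal cone at $X$ consists of the functions $X'\mapsto\operatorname{tr}(YX')$, where $Y$ is positive semidefinite with range in $\ker X$. A symmetric matrix $Y$ that induces the zero function is diagonal, and no coordinate vector lies in $\ker X$. The normal cones therefore have the same dimensions as in the previous example, which gives $m=1$ and $k\leq N$.

For $N\geq3$ and every $v$ close to $(1,\ldots,1)$, the implicit function theorem provides unit vectors $y_1,\ldots,y_N$ close to the vertices of a regular simplex in $\RR^{N-1}$ such that $\sum_iv_iy_i=0$. Their Gram matrix is a correlation matrix with kernel $\RR v$. The off-diagonal entries of $vv^T$ determine such a $v$, and hence $k=N$.

\emph{The operator norm ball.} If the singular value $1$ of $X$ has multiplicity $r$, then the normal cone at $X$ is a linear copy of the cone of positive semidefinite $r\times r$ matrices. Thus $\cN_2(K)=\cN_1(K)$ is the set of matrices of rank at most one, which has dimension $p+q-1$.

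\emph{Non-negative trigonometric polynomials.} The normal cone at a polynomial is generated by the evaluations at its zeros. There are at most $N$ zeros, and every set of at most $N$ points on the circle occurs as a zero set. By Hermite interpolation, the evaluations of a polynomial and of its derivative at $N$ distinct points are linearly independent. Hence $\dim\cN_r(K)=2r$ for $r\leq N$, which gives $k=2$ and $m=N$.

\emph{The convex hull of the moment curve.} Here $K^*$ is the cone of non-negative trigonometric polynomials of degree at most $N$. By the Fej\'er--Riesz factorization, its extreme rays are spanned by the products $\prod_{i=1}^N(1-\cos(t-t_i))$. So $k=N+1$, and $km\leq2N$ forces $m=1$.\qed

\section{Open problems and conjectures}\label{sec:open}

Theorem \ref{thm:main} describes orders of growth. In the two classical cases the leading constant is a multiple of an affine invariant, the affine surface area in one case and the number of complete flags in the other \cite{Reitzner}. Lemma \ref{lem:corner} suggests that the corresponding invariant of a tame body is carried by the ridges along which $m$ hypersurfaces of rank $k-1$ meet.

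\begin{problem}
Express the leading constant in \eqref{eq:floating} as an integral over these ridges, and study the resulting affine invariants for $1<k<d$.
\end{problem}

The beta distributions studied in \cite{BGT} lead to exponents in which $k$ is no longer an integer. The finite list of Corollary \ref{cor:main} is therefore special to the uniform distribution, although Lemma \ref{lem:reduction} may well have a weighted version.

\begin{problem}
Find the analogue of Theorem \ref{thm:main} for log-concave densities that are definable in an o-minimal structure.
\end{problem}

Finally, one may ask for the list of all growth rates when tameness is dropped. We expect the following answer, for which we have no proof. It is consistent with Theorem \ref{thm:main} and with the planar results of \cite{SchuttWerner92,ThaleWinter}.

\begin{conjecture}
A positive sequence $(a_n)$ satisfies $a_n\asymp\EE f_0(K_n)$ for some convex body $K\subset\RR^d$ if and only if $a_n\asymp\varphi(\ln n)^{d-1}$ for a positive, strictly increasing convex function $\varphi$ on a half-line such that $\varphi(s)e^{-s/(d+1)}$ is non-increasing.
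\end{conjecture}

\end{document}
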